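\documentclass[12pt,fleqn]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title{Toeplitz determinants with arbitrarily many Fisher--Hartwig singularities of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the $n\times n$ Toeplitz determinant of a nonnegative Fisher--Hartwig symbol, uniformly in $n$ and in the number, the positions and the sizes of the singularities. Its logarithm equals the equilibrium energy of the symbol, with an error of at most an absolute constant times $B+\sum_j\log(1+\alpha_j)$. Here $\alpha_j$ are the root exponents and $B$ is the total variation of the remaining part of the logarithm of the symbol. We show that this error bound has the optimal order.

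As a consequence, the uniform formula of Fahs for a fixed number of singularities extends to a growing number. For joint moments of the CUE characteristic polynomial it holds up to a critical density of points, and fails above that density.
\end{abstract}

\section{Introduction}

Let $\T$ be the unit circle and $d\sigma=d\theta/2\pi$. This paper concerns the Toeplitz determinants
\[
D_n(f)=\det(f_{j-k})_{j,k=0}^{n-1},\qquad f_k=\int_\T f(z)z^{-k}\,d\sigma(z),
\]
for symbols with Fisher--Hartwig singularities,
\begin{equation}\label{symbol}
f(z)=e^{V(z)}\prod_{j=1}^m|z-z_j|^{2\alpha_j}(-z/z_j)^{\beta_j}.
\end{equation}
We take principal branches, and assume only that
\begin{itemize}
\item[(a)] $V$ is real and of bounded variation on $\T$,
\item[(b)] $z_j=e^{it_j}$ are points of $\T$, not necessarily distinct,
\item[(c)] $\alpha_j\ge0$ and $\beta_j\in i\R$ for all $j$.
\end{itemize}

We first recall what is known. For a real continuous function $W$, the sequence $e^{-nW_0}D_n(e^W)$ is nondecreasing, and the strong Szeg\H{o} theorem says that its limit is $\exp\sum_{k\ge1}k|W_k|^2$ (see \cite[Chapters 2 and 6]{Simon}). Hence
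\begin{equation}\label{Szego}
\log D_n(e^W)\le nW_0+\sum_{k\ge1}k|W_k|^2\qquad\text{for all }n.
\end{equation}
For a fixed symbol with distinct $z_j$ and smooth $V$, the asymptotics of $D_n(f)$ are due to Widom \cite{Widom} and Basor \cite{Basor}; see also \cite{DIK}. When $V=0$ and all $\beta_j=0$ they read
\begin{equation}\label{Widom}
\log D_n(f)=\sum_j\Big(\alpha_j^2\log n+\log\frac{G(1+\alpha_j)^2}{G(1+2\alpha_j)}\Big)-2\sum_{j<l}\alpha_j\alpha_l\log|z_j-z_l|+o(1),
\end{equation}
where $G$ is the Barnes function. Claeys and Krasovsky \cite{CK} described the merging of two singularities. The work closest to ours is that of Fahs \cite[Theorem 1.1]{Fahs}. He proved that if $m$, the exponents and an analytic $V$ are fixed, then
\begin{equation}\label{Fahs}
\log D_n(f)=nV_0+\sum_j(\alpha_j^2-\beta_j^2)\log n-2\sum_{j<l}(\alpha_j\alpha_l-\beta_j\beta_l)\log\Big(\Big|\sin\frac{t_j-t_l}2\Big|+\frac1n\Big)+\cO(1),
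\end{equation}
uniformly in the positions $z_j$.

More recently, Assiotis and Najnudel \cite{AN} obtained the corresponding upper bound for root singularities in the circular $\beta$ ensembles. Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN} extended \eqref{Widom} to these ensembles, for points at distances $\gg1/n$. Bradinoff and Duits \cite{BD} study symbols $e^{tW}$ with $W_k=\cO(1/|k|)$. For a class containing Fisher--Hartwig symbols they bound each Taylor coefficient of $\log D_n(e^{tW})$ beyond the second, and for a class of bounded symbols they obtain an analogue of \eqref{Fahs} for small $t$.

In all of these results the number and the strength of the singularities stay bounded. We remove both restrictions. The main term of \eqref{Fahs} must then be changed, since many or strong zeros of $f$ push the eigenvalues out of whole arcs. For a measure $\nu$ on $\T$, write
\[
\nu_k=\int z^{-k}d\nu,\qquad U^\nu(z)=\int\log\frac1{|z-x|}\,d\nu(x),\qquad I(\nu)=\int U^\nu d\nu=\sum_{k\ge1}\frac{|\nu_k|^2}k .
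\]
The equilibrium energy of $f$ is
\begin{equation}\label{energy}
\cE_n(f)=\sup_\nu\cF(\nu),\qquad \cF(\nu)=\int\log f\,d\nu-I(\nu),
\end{equation}
where $\nu$ runs over the positive measures on $\T$ of mass $n$ with $I(\nu)<\infty$. We decompose
\begin{equation}\label{decomp}
\log f=v-2U^\mu,\qquad \mu=\sum_j\alpha_j\delta_{z_j},\qquad A=\sum_j\alpha_j,\qquad B=|dv|(\T),\qquad N=n+A.
\end{equation}
Thus $v$ consists of $V$ and the jumps, $v_0=V_0$, and $B\le|dV|(\T)+4\pi\sum_j|\beta_j|$.

Throughout, $C$, $c$ and the constants in $\cO(\cdot)$ are positive and absolute, unless we say that some parameters are fixed. Our main theorem is the following.

\begin{theorem}\label{Main}
For every $n\ge1$ and every symbol \eqref{symbol} satisfying (a)--(c),
\[
0\le\cE_n(f)-\log D_n(f)\le C\Big(B+\sum_{j=1}^m\log(1+\alpha_j)\Big).
\]
The difference is also at most $2A+B/2$.
\end{theorem}

For bounded exponents and fixed $V$ the error is therefore $\cO(m)$, whatever the positions. For a bounded number of root singularities with exponents of order $n$, it is $\cO(\log n)$, whatever the shape of the equilibrium measure. We recover \eqref{Fahs} in Section \ref{SecExplicit}. The condition $\alpha_j\ge0$ is needed, since $\cE_n(f)=+\infty$ if $f$ has a pole.

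The bound is attained, up to constants, for every choice of the quantities which appear in it.

\begin{theorem}\label{Sharp}
Given $\alpha_1,\dots,\alpha_m\ge0$ and $B\ge0$, let $\Delta$ be the supremum of $\cE_n(f)-\log D_n(f)$ over all $n$, all positions $z_j$, and all $v$ of total variation at most $B$. Then
\[
\Delta\ge c\Big(B+\sum_{j=1}^m\log(1+\alpha_j)\Big)-C.
\]
\end{theorem}

The proof also shows that jumps, unlike zeros, can cause an error which is linear in their size. We do not claim optimality for each individual symbol, and for a fixed symbol we do not identify the bounded term.

\section{Explicit asymptotics and moments of the CUE}\label{SecExplicit}

If the singularities are not too dense, the energy can be evaluated. Given $K\ge1$, put
\[
\epsilon=\frac KN,\qquad \rho_\epsilon(z)=n+\sum_{k\in\mathbb Z}|k|e^{-\epsilon|k|}(\log f)_kz^k,\qquad
\Sigma_\epsilon=\sum_{k\ge1}ke^{-\epsilon k}|(\log f)_k|^2 .
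\]

\begin{corollary}\label{Explicit}
Suppose that
\begin{itemize}
\item[(i)] $\int_J\rho_\epsilon\,d\sigma\ge-K$ for every arc $J$,
\item[(ii)] $\mu(J)+|dv|(J)\le2K$ for every arc $J$ of length at most $\epsilon$.
\end{itemize}
Then
\begin{equation}\label{explicit}
\log D_n(f)=nV_0+\Sigma_\epsilon+\cO\big(K(A+B)\big).
\end{equation}
Both conditions always hold for $K=\max(1,A+B)$.
\end{corollary}

For $k\ge1$ we have $(\log f)_k=V_k-k^{-1}\sum_j(\alpha_j+\beta_j)z_j^{-k}$. So for $V=0$,
\begin{equation}\label{Sigma}
\Sigma_\epsilon=\sum_{j,l=1}^m(\alpha_j+\beta_j)(\alpha_l-\beta_l)\log\frac1{1-e^{-\epsilon}z_l/z_j}.
\end{equation}
If $m$, the exponents and an analytic $V$ are fixed, then $V$ changes $\Sigma_\epsilon$ by a bounded amount, and \eqref{explicit} with $K=\max(1,A+B)$ becomes \eqref{Fahs}.

Next let $P_n$ be the characteristic polynomial of a Haar distributed $n\times n$ unitary matrix. Its eigenvalues have the density $p_1=\frac1{n!}\prod_{i<j}|x_i-x_j|^2$ with respect to $\sigma^{\otimes n}$, and Heine's formula states that
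\begin{equation}\label{Heine}
D_n(f)=\int_{\T^n}p_1(x)\prod_{i=1}^nf(x_i)\,d\sigma(x_i).
\end{equation}

\begin{corollary}\label{CUE}
Let $\alpha_j\ge0$ and $K\ge1$, and suppose that
\begin{equation}\label{density}
\sum_{z_j\in J}\alpha_j\le N\sigma(J)+K\qquad\text{for every arc }J.
\end{equation}
Then
\[
\log\mathbb E\prod_{j=1}^m|P_n(z_j)|^{2\alpha_j}=\sum_{j,l=1}^m\alpha_j\alpha_l\log\frac1{|1-e^{-K/N}z_l/z_j|}+\cO(KA).
\]
For any $\eta>0$, this becomes false if $N\sigma(J)$ in \eqref{density} is replaced by $(1+\eta)N\sigma(J)$.
\end{corollary}

For example, if $\alpha_j\le1$ and the angular distances between the points are at least $2\pi/N$, then \eqref{density} holds with $K=1$. The error is then $\cO(m)$, and $m$ may be of order $n$.

\subsection{Proof of Corollary \ref{Explicit}}

Write $Q=\log f$ and $\Gamma=A+B$. Let $\mu^\epsilon$ be the Poisson integral of $\mu$ at radius $e^{-\epsilon}$. Then
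\begin{equation}\label{rhoeps}
\rho_\epsilon=N-\mu^\epsilon+\sum_k|k|e^{-\epsilon|k|}v_kz^k .
\end{equation}
Since $|kv_k|\le B/2\pi$, the last sum has modulus at most $B/\pi\epsilon$, which is less than $N$ if $K\ge B$. This proves the last sentence of the corollary.

If $\epsilon>1$, then $n<K$, and $\Gamma\le CK$ by (ii). In this case \eqref{explicit} follows from $0\le\Sigma_\epsilon\le C\Gamma^2$ and $nV_0\le\log D_n(f)\le n(V_0+B+A\log4)$. From now on $\epsilon\le1$.

Let $b_k=|\mu_k|+|(dv)_k|+\big||dv|_k\big|$, so that $k|Q_k|\le b_k$ for $k\ge1$. We insert the identity
\[
\sum_{k\in\mathbb Z}\frac{e^{ik\theta}}{1+\epsilon^2k^2}=\frac\pi\epsilon\sum_{l\in\mathbb Z}e^{-|\theta+2\pi l|/\epsilon}
\]
into a double integral against each of the measures $\mu$, $dv$, $|dv|$. By (ii) this gives
\begin{equation}\label{sieve}
\sum_{k\ge1}\frac{b_k^2}{1+\epsilon^2k^2}\le\frac{CK\Gamma}\epsilon=CN\Gamma .
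\end{equation}

\subsubsection{Upper bound}
Regard functions on $\T$ as periodic functions of $\theta$, and set
\[
W(\theta)=A\epsilon+2\int\log|1-e^{-\epsilon}e^{i\theta}\bar x|\,d\mu(x)+\frac1{2\epsilon}\int_{\theta-\epsilon}^{\theta+\epsilon}v(t)\,dt+\int_\R\Big(2-\frac{|\theta-t|}\epsilon\Big)_+|dv|(t).
\]
The first two terms dominate $-2U^\mu$, because $|1-rz|^2\ge r|1-z|^2$ on $\T$. The last two dominate $v$ almost everywhere. So $W$ is continuous and $W\ge Q$ almost everywhere. We have $W_0=V_0+\cO(\epsilon\Gamma)$, and for $k\ge1$
\[
W_k=-\frac{e^{-\epsilon k}}k\mu_k+\frac{\sin\epsilon k}{\epsilon k}v_k+\frac{2\sin^2\epsilon k}{\pi\epsilon k^2}|dv|_k .
\]
Thus $|W_k-Q_k|\le C\epsilon b_k$ for $k\le1/\epsilon$, and $|W_k|\le Cb_k/(\epsilon k^2)$ for $k>1/\epsilon$. In both ranges,
\[
\big|k|W_k|^2-ke^{-\epsilon k}|Q_k|^2\big|\le\frac{C\epsilon b_k^2}{1+\epsilon^2k^2}.
\]
By \eqref{sieve},
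\begin{equation}\label{Wnorm}
nW_0+\sum_{k\ge1}k|W_k|^2=nV_0+\Sigma_\epsilon+\cO(K\Gamma).
\end{equation}
Since $D_n(f)\le D_n(e^W)$, the upper bound follows from \eqref{Szego}. Condition (i) has not been used so far.

\subsubsection{Lower bound}
We correct $\rho_\epsilon$ to a nonnegative density. Let
\[
R(\theta)=\sup_{t\le\theta}\Big(-\int_t^\theta\rho_\epsilon(t')\,dt'\Big),\qquad \rho=\rho_\epsilon+R'.
\]
The function $R$ is periodic and Lipschitz, and $0\le R\le2\pi K$ by (i). The function $\rho$ is the derivative of the running maximum of a primitive of $\rho_\epsilon$. So $\rho\ge0$ and $\int\rho\,d\sigma=n$. Moreover $R'=-\rho_\epsilon$ on $O=\{R>0\}$, and $R'=0$ almost everywhere outside $O$. In particular $\int_O\rho_\epsilon\,d\sigma=0$.

By \eqref{sieve} and $A^2\le N\Gamma$, we have $\|\rho_\epsilon-N\|^2\le CN\Gamma$ in the norm of $L^2(\sigma)$. Since $N\sigma(O)=\int_O(N-\rho_\epsilon)\,d\sigma$, the Cauchy--Schwarz inequality gives $\sigma(O)\le C\Gamma/N$. Therefore
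\[
\|R\|^2\le CK^2\Gamma/N,\qquad \|R'\|^2\le CN\Gamma .
\]
By Parseval's formula,
\[
\cF(\rho\sigma)=nV_0+\sum_{k\ge1}k(2e^{-\epsilon k}-e^{-2\epsilon k})|Q_k|^2+2\Re\sum_{k\ge1}(1-e^{-\epsilon k})Q_k\overline{(R')_k}-\sum_{k\ge1}\frac{|(R')_k|^2}k .
\]
By \eqref{sieve}, the first sum is $\Sigma_\epsilon+\cO(K\Gamma)$, and the second has modulus at most $C\epsilon\sqrt{N\Gamma}\,\|R'\|\le CK\Gamma$. The third is at most $\|R\|\,\|R'\|\le CK\Gamma$. Finally, $\log D_n(f)\ge\cF(\rho\sigma)-2\Gamma$ by Theorem \ref{Main}. \qed

\subsection{Proof of Corollary \ref{CUE}}

Here $v=0$. The integral $\int_J\mu^\epsilon d\sigma$ is an average of $\mu(J')$ over rotations $J'$ of $J$. So \eqref{density} and \eqref{rhoeps} imply (i), and \eqref{density} clearly implies (ii). The formula follows from \eqref{explicit}, \eqref{Sigma} and \eqref{Heine}.

For the last statement, fix $0<\eta<1$ and let $N\to\infty$ through the integers. Place $m=\lfloor(1+\eta)N/2\rfloor$ points with $\alpha_j=1$ on a half circle, with spacing $\pi/m$, and take $n=N-m$ and $K=2$. The weakened form of \eqref{density} holds, and so does (ii). The function $W$ above satisfies $kW_k=(\rho_\epsilon)_k$ for $k\ge1$. Hence, for every $\nu$ in \eqref{energy},
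\[
\cF(\nu)\le\int W\,d\nu-I(\nu)=nW_0+\sum_{k\ge1}k|W_k|^2-I(\nu-\rho_\epsilon\sigma).
\]
The weak limit of $\rho_\epsilon/N$ equals $-\eta$ on the half circle. So a fixed smooth bump function supported there has integral at least a constant times $N$ against $\nu-\rho_\epsilon\sigma$. By Cauchy--Schwarz, $I(\nu-\rho_\epsilon\sigma)\ge c_\eta N^2$ with $c_\eta>0$. Theorem \ref{Main} and \eqref{Wnorm} give $\log D_n(f)\le\Sigma_\epsilon+\cO(m)-c_\eta N^2$. \qed

\section{Optimality of the error term}

We prove Theorem \ref{Sharp}, assuming Theorem \ref{Main}. Put $\mathcal L=\sum_j\log(1+\alpha_j)$.

\subsection{Root singularities}

The definition \eqref{energy} makes sense for any real mass $t>0$, and $\cE_{kt}(f^k)=k^2\cE_t(f)$. By Theorem \ref{Main}, it follows that $\cE_1(f)=\lim_{k\to\infty}k^{-2}\log D_k(f^k)$. We combine this with the classical formulas (see e.g.\ \cite{KS})
\[
D_n(|z-1|^{2\alpha})=\frac{G(1+n)G(1+n+2\alpha)G(1+\alpha)^2}{G(1+n+\alpha)^2G(1+2\alpha)},
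\]
\[
\log G(1+x)=\ell(x)-\tfrac34x^2+\tfrac x2\log2\pi-\tfrac1{12}\log x+\cO(1)\quad(x\ge1),\qquad \ell(x)=\tfrac12x^2\log x .
\]
The result is the following identity for $t=1$. It extends to all $t>0$ because both sides are homogeneous of degree two in $(t,\alpha)$:
\[
\cE_t(|z-1|^{2\alpha})=\ell(t)+\ell(t+2\alpha)-2\ell(t+\alpha)+2\ell(\alpha)-\ell(2\alpha).
\]
For fixed $\alpha>0$ and $t\to\infty$ this equals $\alpha^2(\log t+\frac32-\log4\alpha)+o(1)$. So for one singularity, $\cE_n-\log D_n$ converges to
\[
d(\alpha)=\alpha^2\Big(\frac32-\log4\alpha\Big)-\log\frac{G(1+\alpha)^2}{G(1+2\alpha)}.
\]
We have $d\ge0$ by Theorem \ref{Main}, and $d(\alpha)=\frac1{12}\log\alpha+\cO(1)$ for $\alpha\ge1$.

Now let $v=0$, and fix distinct points $z_j$ and exponents $\alpha_j>0$. We claim that
\begin{equation}\label{additive}
\liminf_{n\to\infty}\big(\cE_n(f)-\log D_n(f)\big)\ge\sum_jd(\alpha_j).
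\end{equation}
Put $M=N-1$. The maximizer of mass $M-\alpha_j$ for the symbol $|z-z_j|^{2\alpha_j}$ is known (see e.g.\ \cite{BNR}). It is $M\sigma-\lambda_j$, where $\lambda_j$ has mass $\alpha_j$ and density
\[
M-\Big(M^2-\frac{\alpha_j^2}{\sin^2\frac{\theta-t_j}2}\Big)_+^{1/2}\le\min\Big(M,\frac{\alpha_j^2}{M\sin^2\frac{\theta-t_j}2}\Big).
\]
For large $n$ the measure $\nu=N\sigma-\sum_j\lambda_j$ is therefore positive, and it has mass $n$. Since $U^\sigma=0$ on $\T$,
\[
\cF(\nu)=\sum_{j,l}\Big(2\alpha_jU^{\lambda_l}(z_j)-\int U^{\lambda_l}d\lambda_j\Big).
\]
The term with $j=l$ is $\cE_{M-\alpha_j}(|z-1|^{2\alpha_j})$. By the bound on the densities, a term with $j\ne l$ tends to $-\alpha_j\alpha_l\log|z_j-z_l|$. Comparison with \eqref{Widom} proves \eqref{additive}.

Choose an absolute $a_0\ge1$ such that $d(\alpha)\ge\frac1{24}\log(1+\alpha)$ for $\alpha\ge a_0$. Divide the exponents smaller than $a_0$ into groups with sums in $[a_0,2a_0)$, and at most one remaining group with sum below $a_0$. Give each group, and each exponent $\alpha_j\ge a_0$, a position of its own. A full group contributes at least $\frac1{24}\log2$ to the right side of \eqref{additive}, and at most $2a_0$ to $\mathcal L$. Hence
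\begin{equation}\label{low1}
\Delta\ge c\mathcal L-C .
\end{equation}

\subsection{Jump singularities}

Take $n=1$ and all $z_j=1$. Let $J\subset J_0$ be the arcs centered at $-1$ with lengths $|J_0|=(1+A)^{-1/2}$ and $|J|=e^{-B/2}|J_0|$, and let $v=\frac B2\mathbf 1_J$. Up to a constant factor, $e^v$ is a product of two pure jump singularities with exponents $\pm iB/4\pi$. Clearly $D_1(f)\le2\cdot4^A$.

Let $\nu$ be the average of the uniform probability measures on $J$ and on $J_0$. Then
\[
\int\log f\,d\nu\ge A\log4+\frac B4-C,\qquad I(\nu)\le\frac B8+\frac12\log(1+A)+C .
\]
Since $\log(1+A)\le\mathcal L$, we get $\Delta\ge B/8-\mathcal L/2-C$. A suitable convex combination of this inequality and \eqref{low1} proves Theorem \ref{Sharp}. \qed

\section{Method of proof of Theorem \ref{Main}}\label{SecMethod}

Both $\cE_n(f)$ and $\log D_n(f)$ change by at most $n\eta$ if $v$ is changed by at most $\eta$, and neither depends on the values of $v$ on a countable set. Off such a set, $v$ is a uniform limit of step functions of variation at most $B$. We may therefore assume that $v$ is a step function, equal at each jump to the larger of its two limits.

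The lower bound for $D_n(f)$ comes from a trial distribution for the eigenvalues. For a symmetric probability density $p$ on $\T^n$, let $H(p)=\int p\log(p/p_1)\,d\sigma^{\otimes n}$. The \emph{intensity} of $p$ is $n$ times the law of $x_1$. We call a measure $\nu=\rho\sigma$ of mass $n$ \emph{regular} if $\rho\in L^q$ for some $q>1$, and $\rho$ is positive and continuous on finitely many open arcs and zero elsewhere. These arcs are the \emph{bands} of $\nu$; we allow $\T$ itself as a band. For regular $\nu$, set
\[
\cS(\nu)=\inf\{H(p):p\text{ has intensity }\nu\}-I(\nu).
\]
Jensen's inequality in \eqref{Heine} gives $\log D_n(f)\ge\int\log f\,d\nu-H(p)$ for every $p$ with intensity $\nu$. Hence
\begin{equation}\label{Jensen}
\log D_n(f)\ge\cF(\nu)-\cS(\nu).
\end{equation}
We have to bound $\cS$ at the maximizer of $\cF$. We do this by describing the maximizer through a conformal map.

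A \emph{comb} is an upper semicontinuous periodic step function $h:\R\to[-\infty,\infty)$ which is finite on some open interval. We denote its period by $2\pi N_h$, and use the following terms.
\begin{itemize}
\item A \emph{floor} is a maximal open interval on which $h$ is a finite constant, or the corresponding segment of the graph. The comb has \emph{mass} $n$ if the floors in one period have total length $2\pi n$.
\item A \emph{pit} is a closed interval $P$ of positive length between two consecutive floors. We denote its length by $2\pi a_P$. On a pit, $h=-\infty$ except at finitely many points. Sums over pits are over one period, so $N_h=n+\sum_Pa_P$.
\item A \emph{roof} is a finite-valued comb $g$ with the same period, such that $g\ge h$ everywhere and $g=h$ on the floors of $h$. We let $|dg|$ be the measure with mass $2g(X)-g(X-)-g(X+)$ at each point $X$, and $\Var g$ its mass per period.
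\end{itemize}

Let $\Omega_h=\{w=X+iY:Y>h(X)\}$. Its image under $w\mapsto e^{iw/N_h}$, with the origin added, is a starlike domain. The Riemann map of that domain gives a conformal map $\Theta_h$ of the upper half plane onto $\Omega_h$, with
\[
\Theta_h(\zeta+2\pi)=\Theta_h(\zeta)+2\pi N_h,\qquad\Re\Theta_h'>0 .
\]
The first relation determines $\Theta_h$ up to a real translation of $\zeta$. As $\Im\zeta\to\infty$, the difference $\Theta_h(\zeta)-N_h\zeta$ converges and $\Theta_h'\to N_h$. The periodic function
\[
Z_h=\exp(i\Theta_h^{-1})
\]
maps $\Omega_h$ onto the punctured unit disc $\D\setminus\{0\}$, and continues conformally across the floors by reflection.

Let $\nu_h$ be the image under $Z_h$ of the measure $dX/2\pi$ on the floors in one period. It is defined up to a rotation, which does not affect $\cS(\nu_h)$. Its density on the bands is $\Theta_h'$. The angles of $\Omega_h$ at the ends of a floor are $\pi/2$ or $3\pi/2$, so the density behaves like the power $-1/2$ or $1/2$ of the distance to the end of the band. Thus $\nu_h$ is regular when $h$ has mass $n$.

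We will prove three propositions.

\begin{proposition}\label{PropComb}
The supremum in \eqref{energy} is attained at a measure $\nu$ with the following properties.
\begin{itemize}
\item[(a)] $U^\nu$ is continuous, and for some $\lambda\in\R$ we have $\log f\le2U^\nu+\lambda$ on $\T$, with equality on the support of $\nu$.
\item[(b)] $\nu=\nu_h$ for a comb $h$ of mass $n$ which has a roof $g$ with $\Var g\le B$. The numbers $a_P$ are sums of the $\alpha_j$ over disjoint sets of indices.
\end{itemize}
\end{proposition}

\begin{proposition}\label{PropEntropy}
If $h$ is a comb of mass $n$ with roof $g$, then $\cS(\nu_h)\le2\sum_Pa_P+\frac12\Var g$.
\end{proposition}

\begin{proposition}\label{PropStretch}
Let $h$ be a comb of mass $n$ with roof $g$, and let $s>0$. Let $\cP$ be a periodic family of pits, with $\#\cP$ members per period, such that $a_P=s$ and $|dg|(P)\le s$ for all $P\in\cP$. Let $L:\R\to\R$ be smooth, with $L'$ of period $2\pi N_h$, $1\le L'\le4$, and $L'=1$ outside the middle halves of the pits in $\cP$. Then
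\[
\cS(\nu_{h\circ L^{-1}})\le\cS(\nu_h)+C\Big(\#\cP+\frac{\Var g}s\Big).
\]
\end{proposition}

The last proposition allows us to double the length of a pit at a cost which does not grow with that length. This is the source of the logarithm in Theorem \ref{Main}.

\begin{proof}[Proof of Theorem \ref{Main}]
Take $\nu,\lambda,h,g$ from Proposition \ref{PropComb}. By part (a), $\cE_n(f)=n\lambda+I(\nu)$. This is the right side of \eqref{Szego} for $W=2U^\nu+\lambda$. Since $f\le e^W$, we obtain $\log D_n(f)\le\cE_n(f)$.

By \eqref{Jensen}, $\cE_n(f)-\log D_n(f)\le\cS(\nu_h)$. Proposition \ref{PropEntropy} immediately gives the bound $2A+B/2$.

For the logarithmic bound we shrink the pits. Let $B_P=|dg|(P)$, so that $\sum_PB_P\le B$. Let $s_P$ be the least of the numbers $1,2,4,\dots$ with $s_P\ge B_P$, and put
\[
a_P^{(k)}=\min\big(a_P,\max(2^k,s_P)\big),\qquad \cP_k=\{P:s_P\le2^k<a_P\},\qquad k\ge0.
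\]
For $P\in\cP_k$ we have $a_P^{(k)}=2^k<a_P^{(k+1)}\le2^{k+1}$, and for the other pits $a_P^{(k)}=a_P^{(k+1)}$.

We define combs $h_k$, with pits of lengths $2\pi a_P^{(k)}$ and with roofs $g_k$, by downward induction. For large $k$ we take $h_k=h$ and $g_k=g$. Then we put $h_k=h_{k+1}\circ L_k$ and $g_k=g_{k+1}\circ L_k$, where $L_k$ is as in Proposition \ref{PropStretch} with $s=2^k$ and $\cP=\cP_k$. Such an $L_k$ exists, because the required mean of $L_k'$ over each middle half lies in $(1,3]$. The mass, the numbers $B_P$ and the variation of the roof do not depend on $k$. Propositions \ref{PropEntropy} and \ref{PropStretch} give
\[
\cS(\nu_h)\le2\sum_P\min(a_P,s_P)+\frac B2+C\sum_{k\ge0}\big(\#\cP_k+2^{-k}B\big).
\]
Here $\min(a_P,s_P)\le\log_2(1+a_P)+2B_P$, and $P$ belongs to $\cP_k$ for at most $2\log_2(1+a_P)$ values of $k$. Finally, $\sum_P\log(1+a_P)\le\sum_j\log(1+\alpha_j)$ by subadditivity.
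\end{proof}

\subsection{Structure of the proofs of the propositions}

Proposition \ref{PropComb} is proved in Section \ref{SecComb}. It uses standard potential theory and conformal maps of Marchenko--Ostrovskii type; see the survey \cite{EY}. The inequality $\log D_n\le\cE_n$ is an easy consequence of Szeg\H{o}'s theorem, and we claim no novelty for it; compare \cite{Berman} for planar Coulomb gases.

The other two propositions are proved in Section \ref{SecTransport}, by moving the points of a determinantal process along the circle. Changes of variables in log-gases have been used in \cite{Johansson,Shcherbina,BFG}, among others, and minimizing the free energy at fixed intensity is the viewpoint of classical density functional theory \cite{CCL}. For Proposition \ref{PropEntropy} we move the CUE itself. For Proposition \ref{PropStretch} we start from the minimizer in the definition of $\cS(\nu_h)$. This minimizer is an orthogonal polynomial ensemble, and so it satisfies a conformally invariant estimate which does not depend on its weight. That estimate controls the cost of a quasiconformal deformation of the comb.

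\section{The equilibrium measure}\label{SecComb}

We prove Proposition \ref{PropComb}. The weight $f^{1/2n}$ is upper semicontinuous. By \cite[Theorem I.1.3]{ST} there are a maximizer $\nu$, with support $E$, and a constant $\lambda$ such that
\[
u=\log f-2U^\nu-\lambda=v-2U^{\nu+\mu}-\lambda
\]
satisfies $u\ge0$ everywhere on $E$, and $u\le0$ on $\T$ outside a set of capacity zero. Since $U^\nu$ is bounded below and $\log f$ is bounded above, both are bounded on $E$. In particular $E$ contains no atom of $\mu$.

\subsection{Proof of part (a)}

On an arc complementary to $E$, the function $U^\nu$ is strictly convex in $\theta$, and it is continuous up to the ends by monotone convergence. Suppose that the closed arc contained no $z_j$ and no jump of $v$. Then $u$ would be strictly concave on it and nonnegative at the ends, hence positive inside, which is impossible. So $E$ is a finite union of closed arcs. None of them is a point, as $\nu$ has no atoms.

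It follows that $U^\nu$ agrees almost everywhere on $\T$ with a function which is continuous apart from finitely many jumps. Consider $\int\log(1-z\bar x)\,d\nu(x)$ for $z\in\D$. Its real part $-U^\nu$ is the Poisson integral of its boundary values. Its imaginary part extends continuously to $\overline\D$, by dominated convergence, since $\nu$ has no atoms. A jump of the real part would make the imaginary part unbounded. So there are no jumps, and the whole function extends continuously to $\overline\D$.

The radial limits of $U^\nu$ equal $U^\nu$ at every point of $\T$, because $|1-rz|^2/r$ decreases to $|1-z|^2$ as $r\uparrow1$. Hence $U^\nu$ is continuous. As $v$ equals one of its one-sided limits at each point, we conclude that $u\le0$ everywhere and $u=0$ on $E$.

\subsection{Proof of part (b)}

For $\Im\zeta>0$ define
\[
\Theta(\zeta)=N\zeta+2i\int\log(1-e^{i\zeta}\bar x)\,d(\nu+\mu)(x),\qquad\text{so that}\quad\Theta'(\zeta)=\int\frac{x+e^{i\zeta}}{x-e^{i\zeta}}\,d(\nu+\mu)(x).
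\]
Since $\Re\Theta'>0$, the map $\Theta$ is univalent, and $\Theta(\zeta+2\pi)=\Theta(\zeta)+2\pi N$. It extends continuously to $\R$, except at the atoms of $\mu$. On $\R$, the function $\Re\Theta/2\pi$ is a distribution function of $\nu+\mu$, and
\begin{equation}\label{ImTheta}
\Im\Theta=-2U^{\nu+\mu}\le\lambda-v,\qquad\text{with equality on }E.
\end{equation}
The boundary values therefore behave as follows.
\begin{itemize}
\item On an arc of $E$, $\Im\Theta$ is a continuous step function, hence constant. The image is a horizontal segment.
\item On an arc complementary to $E\cup\operatorname{supp}\mu$, $\Re\Theta$ is constant.
\item At an atom of $\mu$, $\Im\Theta\to-\infty$ and $\Re\Theta$ jumps by $2\pi$ times the mass of the atom.
\end{itemize}
Thus $h(X)=\max\{\Im\Theta(\theta):\theta\in\R,\ \Re\Theta(\theta)=X\}$, with $\max\emptyset=-\infty$, is a comb of period $2\pi N$. The boundary curve $\Theta(\R)$ contains $\partial\Omega_h$ and does not meet $\Omega_h$. Hence $\Theta$ maps the upper half plane onto $\Omega_h$, and $\nu=\nu_h$. The pits correspond to those arcs complementary to $E$ which have positive $\mu$-mass, and $a_P$ is that mass.

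To construct a roof, choose periodically a maximizing point $\theta(X)$ for each $X$ with $h(X)>-\infty$, and put $g(X)=\lambda-v(e^{i\theta(X)})$. On each maximal interval where $h=-\infty$, let $g$ be the smaller of its values at the two ends. By \eqref{ImTheta}, $g\ge h$ with equality on the floors, and $g$ is an upper semicontinuous step function. Since $\theta(X)$ is increasing, $\Var g\le B$. \qed

\section{Transport of orthogonal polynomial ensembles}\label{SecTransport}

\subsection{The basic inequalities}

The following lemma is a special case of the existence of balanced metrics \cite{BLY,Donaldson}. A short proof is given in the Appendix.

\begin{lemma}\label{Balanced}
For each regular $\nu=\rho\sigma$ there is a basis $\psi_1,\dots,\psi_n$ of the polynomials of degree less than $n$ which is orthonormal in $L^2(F\sigma)$, where $F=\rho/\sum_k|\psi_k|^2$.
\end{lemma}

The density $p_F=p_1\prod_iF(x_i)/D_n(F)$ is an orthogonal polynomial ensemble. By the usual determinantal formulas, its intensity is $\nu$ and its two-point correlation measure is $\nu\otimes\nu-\kappa$, where
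\[
d\kappa(x,y)=\Big|\sum_k\psi_k(x)\overline{\psi_k(y)}\Big|^2F(x)F(y)\,d\sigma(x)\,d\sigma(y).
\]
We have $0\le\kappa\le\nu\otimes\nu$, and both marginals of $\kappa$ equal $\nu$.

A \emph{transport} between regular measures $\nu$ and $\tilde\nu$ is a map $\phi$ with $\phi_*\nu=\tilde\nu$ which, after finitely many points are removed on each side, is a $C^1$ diffeomorphism between the unions of the bands. We put
\[
\Lambda_\phi(x,y)=\log\frac{|\phi(x)-\phi(y)|}{|x-y|\,|\phi'(x)\phi'(y)|^{1/2}},\qquad M_z(x)=\frac{x-z}{1-\bar zx}\quad(z\in\D).
\]

\begin{lemma}\label{Transport}
Let $\nu$ be regular and let $\kappa$ be as above.
\begin{itemize}
\item[(a)] If $\phi$ is a transport from $\nu$ to a regular $\tilde\nu$, then $\cS(\tilde\nu)\le\cS(\nu)+\int\Lambda_\phi\,d\kappa$.
\item[(b)] For every $z\in\D$, we have $\int|M_z(x)-M_z(y)|^2\,d\kappa(x,y)\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
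(a) If $p$ has intensity $\nu$, then
\[
H(p)=\int p\log\frac p{p_F}\,d\sigma^{\otimes n}+\int\log F\,d\nu-\log D_n(F)\ge H(p_F).
\]
So $\cS(\nu)=H(p_F)-I(\nu)$. Let $\tilde p$ be the density of $(\phi(x_1),\dots,\phi(x_n))$ when $x$ has density $p_F$. Its intensity is $\tilde\nu$, and a change of variables gives
\begin{align*}
H(\tilde p)-H(p_F)&=-\mathbb E\Big[\sum_i\log|\phi'(x_i)|+\sum_{i\ne j}\log\frac{|\phi(x_i)-\phi(x_j)|}{|x_i-x_j|}\Big]\\
&=-\int\log|\phi'|\,d\nu-\int\log\frac{|\phi(x)-\phi(y)|}{|x-y|}\,d(\nu\otimes\nu-\kappa)\\
&=I(\tilde\nu)-I(\nu)+\int\Lambda_\phi\,d\kappa .
\end{align*}
All integrals converge absolutely, since $|\phi'|=\rho/(\tilde\rho\circ\phi)$, both measures are regular, and $\kappa\le\nu\otimes\nu$.

(b) Let $\Pi$ be the orthogonal projection in $L^2(F\sigma)$ onto the polynomials of degree less than $n$. Since $|M_z|=1$ on $\T$, the integral equals $2n-2\|\Pi M_z\Pi\|_{\rm HS}^2$. The polynomials $(1-\bar zx)q(x)$ with $\deg q\le n-2$ form a space of dimension $n-1$, and multiplication by $M_z$ maps this space isometrically into the range of $\Pi$. Hence $\|\Pi M_z\Pi\|_{\rm HS}^2\ge n-1$.
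\end{proof}

\subsection{Proof of Proposition \ref{PropEntropy}}

We first show that for every regular $\nu=\rho\sigma$,
\begin{equation}\label{entropy}
\cS(\nu)\le\int\log(\rho/n)\,d\nu .
\end{equation}
We start from the measure $n\sigma$, with $\psi_k=z^{k-1}$ and $F=1$. Then $\cS(n\sigma)=0$ and $\kappa$ is rotation invariant. Let $\phi(e^{it})=e^{i\varphi(t)}$ be an increasing transport from $n\sigma$ to $\nu$, with $\varphi(t+2\pi)=\varphi(t)+2\pi$. For $0<r<2\pi$, the increment $\varphi(t+r)-\varphi(t)$ lies in $(0,2\pi)$, and its mean over $t$ is $r$. The function $\log(2\sin(r/2))$ is concave on $(0,2\pi)$. By Jensen's inequality in $t$, for each $r$,
\[
\int\log\frac{|\phi(x)-\phi(y)|}{|x-y|}\,d\kappa\le0 .
\]
Therefore $\int\Lambda_\phi\,d\kappa\le-n\int\log\varphi'\,d\sigma=\int\log(\rho/n)\,d\nu$, and Lemma \ref{Transport}(a) gives \eqref{entropy}.

It remains to estimate the right side of \eqref{entropy} for $\nu_h$. The argument is a variant of the proof of M.~Riesz's $L\log L$ theorem. Put $a=\sum_Pa_P$, so that $N_h=n+a$.

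The function $\Im\Theta_h^{-1}-\Im\Theta_g^{-1}$ is bounded and harmonic in $\Omega_g\subset\Omega_h$. Its boundary values are nonnegative, and they vanish on the floors of $h$. Comparing normal derivatives, we find
\begin{equation}\label{compare}
N_h(\Theta_h^{-1})'\ge T\quad\text{on the floors of }h,\qquad\text{where }T=N_h(\Theta_g^{-1})'.
\end{equation}
Since $\Re T>0$, the function $\log T$ is analytic and periodic in $\Omega_g$. It tends to $0$ as $Y\to\infty$, and has only logarithmic singularities at the vertices. By Cauchy's theorem, $\int\log T\,dw=0$ over one period of $\partial\Omega_g$, where slits are traversed on both sides.

Along the boundary, $T\,dw$ is positive. So $T>0$ on the horizontal sides, while on the vertical sides $\Re(\log T\,dw)=\frac\pi2|dY|$. The vertical sides have total length $\Var g$. Writing $\int\cdots dX$ for integrals over the horizontal sides in one period, we obtain
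\[
-\int\log T\,dX=\frac\pi2\Var g,\qquad\int T\,dX\le2\pi N_h=\int dX .
\]
The second relation holds because $\Theta_g^{-1}$ maps one period of the boundary onto an interval of length $2\pi$. Hence the nonnegative function $T-1-\log T$ has integral at most $\frac\pi2\Var g$. Since $\log T\le1+(T-1-\log T)$, the integral of $\log T$ over the pits of $h$ is at most $2\pi a+\frac\pi2\Var g$. Consequently the integral of $-\log T$ over the floors of $h$ is at most $2\pi a+\pi\Var g$. By \eqref{entropy} and \eqref{compare},
\[
\cS(\nu_h)\le\frac1{2\pi}\int_{\text{floors of }h}\log\frac{N_h}{nT}\,dX\le n\log\Big(1+\frac an\Big)+a+\frac12\Var g\le2a+\frac12\Var g .
\]
This proves the proposition. \qed

\subsection{Quasiconformal maps}

The next lemma is an instance of Gr\"otzsch's length--area method (see \cite[Chapter I]{Ahlfors}).

\begin{lemma}\label{LengthArea}
Let $\phi$ be a homeomorphism of $\D$ which is an orientation preserving diffeomorphism on $\D\setminus\{0\}$, with bounded dilatation $\mathcal D\ge1$. Suppose that $\phi$ continues conformally to neighborhoods of two distinct points $x,y\in\T$. Then
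\[
\Lambda_\phi(x,y)\le\frac1{2\pi}\iint_\D(\mathcal D(z)-1)\Big|\frac d{dz}\log\frac{z-x}{z-y}\Big|^2d^2z .
\]
\end{lemma}

\begin{proof}
Use the coordinate $\xi=\log\frac{z-x}{z-y}$ in the domain and the coordinate $\log\frac{z-\phi(x)}{z-\phi(y)}$ in the image. Then $\phi$ becomes a map $\Phi$ between two horizontal strips of height $\pi$. With $r=|\phi(x)-\phi(y)|/|x-y|$, we have uniformly in $\Im\xi$
\[
\Re(\Phi(\xi)-\xi)\to\log\frac{|\phi'(x)|}r\quad(\Re\xi\to-\infty),\qquad
\Re(\Phi(\xi)-\xi)\to\log\frac r{|\phi'(y)|}\quad(\Re\xi\to+\infty).
\]
Consider the rectangle $|\Re\xi|<t$ as $t\to\infty$, and put $l=2t+2\Lambda_\phi(x,y)$. Its image has area $\pi l+o(1)$, and the images of its horizontal sections have length at least $l-o(1)$. The square of the horizontal derivative of $\Phi$ is at most $\mathcal D$ times the Jacobian. By Cauchy--Schwarz,
\[
(\pi l-o(1))^2\le(\pi l+o(1))\Big(2\pi t+\iint(\mathcal D-1)\,d^2\xi\Big).
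\]
We divide by $\pi l+o(1)$, subtract $2\pi t$, and let $t\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{PropStretch}}

Write $\Omega=\Omega_h$, $Z=Z_h$ and $\tilde h=h\circ L^{-1}$, and let $\kappa$ be the measure associated with $\nu_h$. The map $X+iY\mapsto L(X)+iY$ takes $\Omega$ onto $\Omega_{\tilde h}$, respects the periods, and has dilatation $L'(X)$. Through $Z$ and $Z_{\tilde h}$ it induces a homeomorphism $\phi$ of $\D$. Near each floor it is a translation. So $\phi$ continues conformally across the bands, and it is a transport from $\nu_h$ to $\nu_{\tilde h}$. By Lemmas \ref{Transport}(a) and \ref{LengthArea},
\begin{equation}\label{cost}
\cS(\nu_{\tilde h})-\cS(\nu_h)\le\frac3{2\pi}\sum_{P\in\cP}\iint_{S_P}\tau\,d^2w,\qquad
\tau(w)=\int\Big|\frac d{dw}\log\frac{Z(w)-x}{Z(w)-y}\Big|^2d\kappa(x,y),
\end{equation}
where $S_P$ is the set of $w\in\Omega$ with $X$ in the middle half of $P$.

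Fix $P\in\cP$. Translate the plane so that $P=[-\pi s,\pi s]$ and the lower of the two adjacent floors has height $0$. By upper semicontinuity, and because $|dg|(P)\le s$,
\begin{equation}\label{pit}
h(\pm\pi s)\ge0,\qquad h\le g\le s\quad\text{on }P .
\end{equation}
We split $S_P$ at the height $2s$.

\subsubsection{The part below height $2s$}

Let $\Omega_P=\Omega\cap\{|X|<\pi s\}$. The part of $\partial\Omega$ between the two adjacent floors corresponds under $Z$ to a closed arc $\gamma\subset\T$ which meets no band. If $w\in\Omega_P$ tends to a point of $\partial\Omega$, then $Z(w)$ accumulates only on $\gamma$. It accumulates only in the interior of $\gamma$, unless $w$ tends to the end of one of the two floors. The remaining boundary points of $\Omega_P$ have $|X|=\pi s$ and $Y>0$, by \eqref{pit}.

Let $\omega_\gamma(w)$ be the harmonic measure of $\gamma$ in $\D$, seen from $Z(w)$. We compare it with the harmonic measure of the two rays $\{|X|=\pi s,\ Y<0\}$ in the full strip $|X|<\pi s$. The maximum principle for bounded harmonic functions gives
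\[
\omega_\gamma(w)\ge\frac1\pi\arccot\frac{\sinh(Y/2s)}{\cos(X/2s)},\qquad w\in\Omega_P,
\]
where $\arccot$ takes values in $(0,\pi)$. On the strip, define the cutoff function
\[
\chi(w)=\min\Big(1,\frac{(2(\pi s-|X|)-Y)_+}s\Big).
\]
It equals $1$ on $S_P\cap\{Y\le2s\}$, it vanishes on the sides of the strip for $Y\ge0$, and $\iint|\nabla\chi|^2=10\pi$. Where $\chi>0$, put $r=(\pi s-|X|)/2s\in(0,\pi/2]$. The argument of $\arccot$ is then at most $\sinh(2r)/\sin r\le\sinh\pi$. So $\omega_\gamma\ge c_0$ there, for an absolute $c_0>0$.

For distinct $x,y$ in the bands, let $\omega=\omega_{xy}(w)$ be the harmonic measure, seen from $Z(w)$, of the arc between $x$ and $y$ which does not contain $\gamma$. Then
\[
\pi|\nabla\omega|=\Big|\frac d{dw}\log\frac{Z(w)-x}{Z(w)-y}\Big|,\qquad 2\sin\pi\omega=|M_{Z(w)}(x)-M_{Z(w)}(y)| .
\]
Where $\chi>0$ we have $\omega\le1-c_0$, and hence $\omega\le C\sin\pi\omega$. Lemma \ref{Transport}(b) yields
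\begin{equation}\label{omega}
\int\omega_{xy}(w)^2\,d\kappa(x,y)\le C\qquad\text{for }w\in\Omega_P\text{ with }\chi(w)>0 .
\end{equation}

At each finite boundary point of $\Omega_P$, either $\chi=0$ or $\omega\to0$. Therefore Caccioppoli's inequality holds:
\[
\iint_{\Omega_P}\chi^2|\nabla\omega|^2\le4\iint_{\Omega_P}\omega^2|\nabla\chi|^2 .
\]
To verify it, first multiply $\chi$ by $\min(1,(2+Y/t)_+)$ for large $t$. This adds at most $2\pi s/t$ to $\iint|\nabla\chi|^2$. Then test Laplace's equation for $\omega$ against $(\chi-\eta)_+^2(\omega-\eta)_+$, which has compact support in $\Omega_P$, and apply Cauchy--Schwarz. Finally let $\eta\downarrow0$ and $t\to\infty$.

We integrate this inequality against $\kappa$ and use \eqref{omega}. The result is
\begin{equation}\label{lower}
\iint_{S_P\cap\{Y\le2s\}}\tau\,d^2w\le C .
\end{equation}

\subsubsection{The part above height $2s$}

Let $\delta(w)$ be the distance from $w$ to $\partial\Omega$. We have
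\[
\Big|\frac d{dz}\log\frac{z-x}{z-y}\Big|=\frac{|M_z(x)-M_z(y)|}{1-|z|^2}.
\]
So Lemma \ref{Transport}(b), and the Schwarz--Pick lemma on the disc of radius $\delta(w)$ about $w$, give
\[
\tau(w)\le\frac{2|Z'(w)|^2}{(1-|Z(w)|^2)^2}\le\frac2{\delta(w)^2}.
\]
Let $|X|\le\pi s/2$ and $Y>2s$. Then $\delta(w)\ge s$ by \eqref{pit}. For $R\ge s$, let $B_P(R)$ be the mass of $|dg|$ on the interval of radius $4R$ about the center of $P$. This interval contains a point where $g=0$, so $h\le g\le B_P(R)$ on it. Consequently $\delta(w)<R$ implies $Y<R+B_P(R)$, and
\[
\int_{2s}^\infty\frac{dY}{\delta(X+iY)^2}=\int_s^\infty\frac2{R^3}\,\big|\{Y>2s:\delta(X+iY)<R\}\big|\,dR\le\frac2s+2\int_s^\infty\frac{B_P(R)}{R^3}\,dR .
\]
The centers of the pits in $\cP$ are at least $2\pi s$ apart. So each point of $\R$ lies in at most $3R/s$ of the intervals of radius $4R$, and $\sum_{P\in\cP}B_P(R)\le(3R/s)\Var g$. We integrate over $X$ and sum over $P$, using for each pit its own normalization of the height:
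\begin{equation}\label{upper}
\sum_{P\in\cP}\iint_{S_P\cap\{Y>2s\}}\tau\,d^2w\le4\pi\,\#\cP+12\pi\frac{\Var g}s .
\end{equation}
Proposition \ref{PropStretch} follows from \eqref{cost}, \eqref{lower} and \eqref{upper}. \qed

\section*{Appendix}
\subsubsection*{Proof of Lemma \ref{Balanced}}

Let $e(z)=(1,z,\dots,z^{n-1})^{\rm T}$. We minimize
\[
\Psi(M)=\int\log\big(e(z)^*Me(z)\big)\,d\nu(z)
\]
over the positive definite Hermitian matrices $M$ with $\det M=1$. In this proof the constants $C'$ may depend on $n$ and $\nu$.

Since $\rho\in L^q$ with $q>1$, we have $\int\log|z-r|\,d\nu(z)\ge n\log\max(1,|r|)-C'$ for all $r\in\mathbb C$. A polynomial of degree less than $n$ whose coefficient vector has norm one has Mahler measure at least $2^{-n}$. Factorizing it, we get $\int\log|u^*e|^2\,d\nu\ge-C'$ for all unit vectors $u$. If $\lambda_{\max}$ is the largest eigenvalue of $M$, it follows that $\Psi(M)\ge n\log\lambda_{\max}-C'$. So the sublevel sets of $\Psi$ are compact, and a minimizer $M$ exists.

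Put $\psi=M^{1/2}e$. For a traceless Hermitian matrix $S$, the derivative of $\Psi(M^{1/2}e^{tS}M^{1/2})$ at $t=0$ vanishes, that is,
\[
\int\frac{\psi^*S\psi}{|\psi|^2}\,d\nu=0 .
\]
Hence $\int\psi\psi^*|\psi|^{-2}\,d\nu$ is a multiple of the identity. Its trace is $\nu(\T)=n$, so it is the identity. This is the asserted orthonormality of the components of $\psi$. \qed

\end{document}
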